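# Isomonodromic systems and their quantization: the classical–quantum correspondence in arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** The linear problem of a Painlevé equation produces solutions of the Schrödinger equation that quantizes it, with Planck constant one. Bertola, Cafasso and Rubtsov asked whether this persists for the $n$-particle Calogero–Painlevé systems. We prove that it is a general property of the Schlesinger equations, in any rank and with any number of poles. A general classical solution reduces the quantum equations, which are the Knizhnik–Zamolodchikov equations, to a linear system of finite rank. The wave functions are contractions of Gaudin eigenfunctions with a Slater determinant, and they approximate every solution to any order. As an application we answer the question for the sixth Calogero–Painlevé system.

## 1 Introduction

The Painlevé equations solve their own quantization. Suleimanov [Su] and Zabrodin–Zotov [ZZ] showed that, in a suitable gauge and up to a shift of parameters, one component of the eigenfunction of the Lax pair satisfies
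$$\partial_t\psi=\big(H(x,\partial_x,t)-H(q,p,t)\big)\psi ,$$
where $H$ is the Painlevé Hamiltonian. The Planck constant here is one, so the statement is not semiclassical. Each classical trajectory reduces the Schrödinger equation to an ordinary linear system.

With several degrees of freedom the Lax eigenfunction still depends on one spectral variable, while a wave function depends on many. After finding Lax pairs of size $2n$ for Takasaki's $n$-particle systems [Tak], Bertola, Cafasso and Rubtsov asked for an extension of the correspondence to $n>1$ [BCR, §1.1]. We construct it for the isomonodromic deformations of Fuchsian systems of any size $r$,
$$\frac{d\Phi}{dz}=\sum_{i=1}^m\frac{A_i}{z-t_i}\,\Phi,\qquad \sum_iA_i=0. \tag{1.1}$$

Fix a *spectral type*: for each $i$, a division of $\{1,\dots,r\}$ into consecutive blocks. The residue $A_i$ is semisimple, and its eigenvalues $\lambda_i=(\lambda_{i1},\dots,\lambda_{ir})$ are constant on the blocks. We write $|\lambda_i|=\sum_a\lambda_{ia}$, so that $\sum_i|\lambda_i|=0$. Let $\mathcal B$ be the product of the $m$ corresponding flag varieties of $V=\mathbb C^r$. We assume:

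**(A)** The block sizes have no common divisor, and a general point of $\mathcal B$ is fixed only by scalar matrices.

This holds for residues with simple spectrum and $m\ge3$, and for the Calogero–Painlevé type. The deformations of (1.1) are governed by the Schlesinger equations. These have $g=\dim\mathcal B-r^2+1$ degrees of freedom and Hamiltonians $H_i=\sum_{j\ne i}\operatorname{tr}(A_iA_j)/(t_i-t_j)$.

To quantize them, let $u$ be coordinates on the big cell of $\mathcal B$. The $i$-th copy of $\mathfrak{gl}_r$ acts on functions of $u$ by the Borel–Weil operators $e^{(i)}_{ab}$, which are of first order and polynomial in $\lambda_i$. For dominant integral $\lambda$, the polynomials in $u$ contain $\mathcal H_\lambda=\bigotimes_iV_{\lambda_i}$. The quantum equations [Re] are the Knizhnik–Zamolodchikov (KZ) equations for an $\mathfrak{sl}_r$-invariant function $\Psi(u,t)$:
$$d\Psi=\sum_i\widehat H_i\Psi\,dt_i,\qquad \widehat H_i=\sum_{j\neq i}\frac{\Omega_{ij}}{t_i-t_j},\qquad \Omega_{ij}=\sum_{a,b}e^{(i)}_{ab}e^{(j)}_{ba}. \tag{1.2}$$

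Our construction has three steps, made precise in Section 2.

1. Replace (1.1) by a scalar operator $D$ of order $r$ with the same monodromy and with apparent singularities $q_1,\dots,q_d$. These operators, with $t$ and $q$ varying, form a variety $\mathcal O_\lambda$.
2. Read the coefficients of $D$ as eigenvalues of the Gaudin Hamiltonians, with a copy of $V$ placed at each $q_j$. Let $F(u)\in V^{\otimes d}$ be a local invariant eigenfunction.
3. Contract $F$ with the Slater determinant $\Theta(q)\in V^{\otimes d}$:
$$\Psi(u)=\langle\Theta(q),F(u)\rangle. \tag{1.3}$$

Let $\mathcal W(D)$ be the space of functions (1.3) near a general point of $\mathcal B$. "Very general" will mean outside countably many proper algebraic subsets.

**Theorem 1.1.** *Assume (A), let $d$ be a large multiple of $r$, and let $\lambda$ be very general. On a dense Zariski open subset of $\mathcal O_\lambda$ the following hold.*

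1. *The space $\mathcal W(D)$ has finite dimension $\rho\geq1$.*
2. *Let $D(s)$ be a holomorphic family with constant monodromy. Every element of $\mathcal W(D(s_0))$ extends uniquely to a family $\Psi(s)\in\mathcal W(D(s))$ satisfying (1.2). These solutions are the first components of the solutions of an integrable linear Pfaffian system of rank $\rho$ in $(u,s)$, whose coefficients are rational in $u,t,q$ and the coefficients of $D$.*
3. *For general $t$, every local invariant function agrees, to any prescribed order at a general point, with a finite sum of elements of the spaces $\mathcal W(D)$.*

The proof rests on a statement about finite-dimensional representations. For flags $Y=(Y_1,\dots,Y_m)$ in $V$, let $v(Y)\in\mathcal H_\lambda$ be the tensor product of the corresponding highest weight vectors.

**Theorem 1.2.** *Let the $\lambda_i$ be partitions with at most $r$ parts, with $\sum|\lambda_i|$ divisible by $r$. There is a linear map $\mathcal K$ from $\mathcal H_\lambda$ onto the space of $\mathcal H_\lambda^{SL_r}$-valued solutions of (1.2) with the following property. Let $d\geq0$ be any multiple of $r$, and let $F\in(V^{\otimes d}\otimes\mathcal H_\lambda)^{SL_r}$ be a Gaudin eigenvector with eigenvalue $D$. Let $Y_i$ be the flag in $\ker D\cong V$ given by the order of vanishing at $t_i$. Then*
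$$\langle\Theta(q),F\rangle\in\mathbb C\cdot\mathcal K(v(Y))(t).$$

For $d=0$ this says that one fundamental solution of (1.2) produces all Bethe vectors from decomposable tensors.

Section 2 sets up the construction and proves the key identity. Theorem 1.2 is proved in Section 3, and Theorem 1.1 is deduced from it in Section 4. Section 5 treats the sixth Calogero–Painlevé system.

### 1.1 Earlier work and open questions

The passage from (1.2) to the Schlesinger equations as the Planck constant tends to zero is due to Reshetikhin [Re]. At Planck constant one, the results of [Su, ZZ] were extended to $2\times2$ Schlesinger and Garnier systems in [No, NS]. In conformal field theory they reflect the expression of Lax eigenfunctions through blocks with $c=1$ [ILT]. The higher rank version of that expression [GIL] concerns $W$-algebra blocks rather than (1.2). Integral solutions of the quantum Calogero–Painlevé equations for special parameters appear in [MB].

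Two ideas behind (1.3) come from elsewhere. Attaching a system of Gaudin equations to an operator with apparent singularities is the construction of Hecke eigensheaves from opers [BD, Fr]. Tensoring with free fermions to raise the level by one is the coset construction [GKO], whose gauge theory form was related to Painlevé VI in [Ne]. Our proofs use neither theory. Lemma 2.3 extends a theorem of Chervov and Talalaev [CT], and the rational solutions in Section 3 are of the kind studied in [FV].

We do not compute $\rho$, and we do not treat irregular singularities. In particular, the five confluent Calogero–Painlevé systems are not covered.

## 2 The general scheme

### 2.1 The Gaudin Hamiltonians

Place $\mathfrak{gl}_r$-modules at distinct points $y_j$, and put
$$M_{ab}=\delta_{ab}\partial_z-\sum_j\frac{e^{(j)}_{ab}}{z-y_j},\qquad 
\mathbb D=\sum_{\sigma\in S_r}\operatorname{sgn}(\sigma)M_{\sigma(1)1}\cdots M_{\sigma(r)r}=\partial_z^r+\sum_{k=1}^rS_k(z)\partial_z^{r-k}.$$
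A vector $F$ has *eigenvalue* $D=\partial_z^r+\sum s_k(z)\partial_z^{r-k}$ if $S_k(z)F=s_k(z)F$ for all $k$ and $z$. We use the following known results.

**(G1)** [Tal, MTV1] The $S_k(z)$ commute with each other and with the diagonal $\mathfrak{gl}_r$. On tensor products of irreducible finite-dimensional modules they are symmetric for the Shapovalov form $\langle\,,\rangle$.

**(G2)** [MTV2, §6] Let the modules be $V_{\mu_j}$, with $\mu_j$ partitions. Taking the kernel of the eigenvalue is a bijection from the singular eigenvectors of weight $\mu_\infty$, up to scalars, to the $r$-dimensional spaces of polynomials with degrees $\mu_{\infty a}+r-a$ and orders of vanishing $\mu_{ja}+r-a$ at $y_j$, $1\le a\le r$. For real $y_j$, the $S_k(z)$ are simultaneously diagonalizable.

Tensoring the $j$-th module with $\det^c$ conjugates $\mathbb D$ by $(z-y_j)^c$ and multiplies KZ solutions by a scalar function. So (G2) and Theorem 1.2 extend to all dominant integral weights.

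In (1.3) the modules are the functions of $u$, placed at $t_1,\dots,t_m$, and copies of $V$ at $q_1,\dots,q_d$.

### 2.2 Scalar equations

Let $\mathbb A$ be the variety of tuples $(t,q,\lambda,D)$, where the points $t_i,q_j$ are distinct, $\sum|\lambda_i|=0$, and $D$ is a monic Fuchsian operator of order $r$, regular outside $t,q,\infty$. Define $\mathcal O\subset\mathbb A$ by the following algebraic conditions.

- If $a$ lies in a block at $t_i$ with first index $a_0$, then $D(z-t_i)^{\lambda_{ia}+r-a}=O((z-t_i)^{\lambda_{ia}-a_0+1})$.
- At $q_j$ all solutions are holomorphic, with exponents $0,1,\dots,r-2,r$.
- At $\infty$ all solutions are meromorphic, with degrees $d/r+r-a$, $1\leq a\leq r$.

The first condition prescribes the exponents $\lambda_{ia}+r-a$ and excludes logarithms within a block. Subscripts on $\mathcal O$ denote fibres.

**Lemma 2.1.** *For large $d$ and very general $\lambda$, the variety $\mathcal O_{t,\lambda}/S_d$ is empty or irreducible of dimension $d+g$.*

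**Proof.** The local monodromies lie in fixed semisimple classes. Since the block sizes are coprime and $\lambda$ is very general, these classes are generic in the sense of [HLR]. So all representations in question are irreducible. By [HLR] they form a smooth connected variety $\mathcal M$ of dimension $2g$, if it is nonempty.

Fix a point of $\mathcal M$. Consider the vector functions with this monodromy that satisfy two growth conditions:

- at infinity they are $O(z^{d/r+r-1})$;
- at $t_i$, the component in the eigenspace of a block with last index $a_1$ is $O((z-t_i)^{\lambda_{ia_1}+r-a_1})$.

They are the sections of a bundle $E$ of degree $d+r(r-1)-\dim\mathcal B$. This bundle has an irreducible logarithmic connection with $m+1$ poles, so consecutive degrees in its splitting differ by at most $m-1$. For large $d$ we therefore have $h^1(E)=0$ and $h^0(E)=d-g+1$.

The Wronskian of a section is $\prod(z-t_i)^{|\lambda_i|}$ times a polynomial of degree at most $d$. The section is a basis of solutions of some $D\in\mathcal O_{t,\lambda}$ exactly when this polynomial has $d$ simple roots away from $t$. Conversely, $D$ determines the section up to a scalar. Thus $\mathcal O_{t,\lambda}/S_d$ is the bijective holomorphic image of the complement of an analytic subset in a $\mathbb P^{d-g}$-bundle over $\mathcal M$. ∎

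For the monodromy of (1.1), the sections of $E$ are the rows $f(z)\Phi(z)$, where $f$ is a row of polynomials subject to linear conditions. Systems (1.1) exist by (A), and they fill an open subset of $\mathcal M$. So Theorem 1.1 applies to the general solution of the Schlesinger equations.

### 2.3 The Slater determinant

Let $w_1,\dots,w_N$, $N=rp$, be the monomial basis of the space $W_p$ of $V$-valued polynomials of degree less than $p$. Define
$$\Theta(y_1,\dots,y_N)=\sum_{\sigma\in S_N}\operatorname{sgn}(\sigma)\,w_{\sigma(1)}(y_1)\otimes\dots\otimes w_{\sigma(N)}(y_N).$$
This vector is $SL_r$-invariant. It is antisymmetric under simultaneous permutations of points and tensor factors. Since the elements of $W_p$ vanishing at $w$ form $(z-w)W_{p-1}$,
$$\Theta(\underbrace{w,\dots,w}_r,y)=\pm\prod_j(w-y_j)\;(e_1\wedge\dots\wedge e_r)\otimes\Theta(y). \tag{2.1}$$

**Lemma 2.2.** *Write $\Theta(z,y)=\sum_ce_c\otimes\theta_c(z)$. With copies of $V$ placed at the points $y$,*
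$$M_{ab}\theta_c+M_{ac}\theta_b=0. \tag{2.2}$$

**Proof.** Regard $\Theta$ as the volume element $\omega\in\Lambda^NW_p$. Then $\theta_c=\iota_c\omega$, where $\iota_c$ is contraction with the functional $w\mapsto w_c(z)$ giving the $c$-th component. The operator $\sum_je^{(j)}_{ab}/(z-y_j)$ is the derivation induced by
$$w(y)\mapsto e_a\frac{w_b(y)-w_b(z)}{z-y}+\frac{e_a}{z-y}\,w_b(z).$$
The first summand is a nilpotent endomorphism of $W_p$, so it kills $\omega$. Its commutator with $\iota_c$ is $\delta_{ac}\partial_z\iota_b$. Hence
$$M_{ab}\theta_c=\delta_{ab}\theta_c'-\delta_{ac}\theta_b'-\frac{e_a}{z-y}\wedge\iota_b\iota_c\omega ,$$
which is antisymmetric in $b,c$. ∎

**Lemma 2.3.** *Let $\theta_c(z)$ and $\varphi_c(z)$ take values in two tensor products of modules. Suppose that $\theta$ satisfies (2.2) and that $\sum_bM_{ab}\varphi_b=0$ for all $a$. Then, in the product of all the modules,*
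$$\mathbb D\sum_c\theta_c\otimes\varphi_c=0 .$$

**Proof.** The relations of $\mathfrak{gl}_r$ give $[M_{ab},M_{ce}]=[M_{cb},M_{ae}]$, that is, $M$ is a Manin matrix [CFR]. If $\xi_1,\dots,\xi_r$ are Grassmann variables, the operators $\sum_a\xi_aM_{ab}$ therefore anticommute, and their product over $b=1,\dots,r$ is $\xi_1\cdots\xi_r\mathbb D$.

Call these operators $\alpha_b$ for the first tensor product and $\beta_b$ for the second, acting in two independent variables. After restriction to the diagonal, $\xi_1\cdots\xi_r\mathbb D$ acts as $\prod_b(\alpha_b+\beta_b)$. This is a linear combination of the operators
$$T_k=\sum_{b\in S_r}\operatorname{sgn}(b)\,\alpha_{b_1}\cdots\alpha_{b_k}\beta_{b_{k+1}}\cdots\beta_{b_r},\qquad 0\le k\le r.$$

By (2.2), $\alpha_{b_1}\cdots\alpha_{b_k}\theta_c$ is totally antisymmetric in $b_1,\dots,b_k,c$. So in $T_k\sum_c\theta_c\otimes\varphi_c$ only the terms with $c\in\{b_{k+1},\dots,b_r\}$ survive. These $r-k$ choices contribute equally, so it suffices to take $c=b_r$.

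Fix $b_{k+1},\dots,b_{r-1}$. The expression $\operatorname{sgn}(b)\alpha_{b_1}\cdots\alpha_{b_k}\theta_{b_r}$ does not depend on the order of the remaining indices. It multiplies
$$\beta_{b_{k+1}}\cdots\beta_{b_{r-1}}\sum_c\beta_c\varphi_c .$$
Here $c$ may run over all indices, because $\beta_c^2=0$. The sum vanishes by hypothesis. ∎

For constant scalar $\theta$ this is the theorem of [CT], namely $\mathbb D\varphi_c=0$.

## 3 Equations with trivial monodromy

We prove Theorem 1.2. Put $k=\sum|\lambda_i|$, and place copies of $V^*$ at new points $z_1,\dots,z_k$. We use the *dual system*
$$d\varphi=-\sum_{j<l}\Omega_{jl}\,d\log(y_j-y_l)\,\varphi, \tag{3.1}$$
where $y$ runs over all marked points. Without the points $z_j$, its solutions have constant pairing with those of (1.2).

In each variable $z_j$, equation (3.1) reads $\sum_bM_{ab}\varphi_b=0$. So the components of $\varphi$ lie in $\ker\mathbb D$, which by (G2) consists of rational functions when the other points are real. Monodromy does not depend on the position of the points. Hence all solutions of (3.1) are rational in $z=(z_1,\dots,z_k)$. We let $t$ range over the universal cover of its configuration space.

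### 3.1 Colliding points

For a set $S$ of points put $y_j=w_S+\varepsilon_S\eta_j$, $j\in S$. The system has a logarithmic pole at $\varepsilon_S=0$, with residue
$$-\sum_{j<l\in S}\Omega_{jl}=\tfrac12\Big(\sum_{j\in S}C_j-C_S\Big).$$
Here $C=\sum e_{ab}e_{ba}$, and $C_S$ refers to the diagonal action. Let $E_S$ be the largest eigenvalue of the residue.

Given disjoint sets $S$, call a solution *small* along them if $\prod_S\varepsilon_S^{-E_S}\varphi$ is holomorphic at $\varepsilon=0$. Its value there is the *leading term*. No eigenvalue exceeds $E_S$, so the Frobenius method has no resonances and gives:

**(F)** Small solutions correspond bijectively to their leading terms. These are the solutions of the limit system with values in the top eigenspaces. The limit system consists of (3.1) in $\eta$ inside each $S$, together with (3.1) with each $S$ merged into $w_S$.

For a set $J$ of at most $r$ points $z_j$, call $\varphi$ *$J$-symmetric* if it is invariant under simultaneous permutations of these points and their tensor factors. Let $\Delta$ denote the Vandermonde product.

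**Lemma 3.1.** *A solution is $J$-symmetric if and only if it is small along $J$. Its leading term is then $\Delta(\eta)G$, where $G$ solves (3.1) with $\Lambda^{|J|}V^*$ placed at $w_J$. The same holds for several disjoint sets $J$.*

**Proof.** Along $z_j=z_l$ the exponents are $-1$ on symmetric tensors and $1$ on antisymmetric ones. A leading term of the first kind changes sign under the transposition. So a $J$-symmetric solution is divisible by $\Delta(z_J)$. The degree of $\Delta(z_J)$ is $E_J$, and the top eigenspace is $\Lambda^{|J|}V^*$. Conversely, a small solution and its permutations have the same leading term, so they coincide by (F). ∎

Label the points $z_j$ by the boxes of the Young diagrams $\lambda_1,\dots,\lambda_m$.

**Proposition 3.2.** *There is a nonzero invariant solution $\varphi_0(z,t)\in V^{*\otimes k}\otimes\mathcal H_\lambda$ such that:*

1. *$\varphi_0$ is $J$-symmetric for every column $J$;*
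2. *if $z_j$ belongs to a column of $\lambda_i$ of height $a$, then $\varphi_0$ vanishes along $z_j=t_i$ to order at least $\lambda_{ia}+r-a$.*

**Proof.** First take a single diagram $\mu$, placed at a point $t$. The module $V_\mu$ occurs exactly once in the tensor product of the exterior powers given by the columns of $\mu$. By Lemma 3.1 there is a nonzero invariant solution $\varphi^\mu$ with property 1.

The residue along $z_j=t$ has eigenvalue $\mu_b+r-b$ on $V_{\mu-e_b}\subset V^*\otimes V_\mu$. So the first nonzero coefficient of $\varphi^\mu$ along this divisor is an invariant solution for some weight $\mu-e_b$. It is symmetric in the columns, with $z_j$ removed. By Lemma 3.1, $V_{\mu-e_b}$ occurs in the corresponding product of exterior powers, whose highest weight is $\mu-e_a$. Hence $b\le a$, which gives property 2.

In general, let $S_i$ consist of $t_i$ and the points of the diagram $\lambda_i$. The centre of $\mathfrak{gl}_r$ acts on their tensor product by zero. So $C_{S_i}\ge0$, with equality exactly on invariants, and $E_{S_i}=\frac12\sum_{j\in S_i}C_j$. Let $\varphi_0$ be the solution that is small along $S_1,\dots,S_m$, with leading term $\bigotimes_i\varphi^{\lambda_i}$. Invariance and property 1 follow from the uniqueness in (F).

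Suppose that the order of $\varphi_0$ along $z_j=t_i$ is $\ell=\lambda_{ib}+r-b<\lambda_{ia}+r-a$. The coefficient $\varphi'$ of $(z_j-t_i)^\ell$ solves the system with $z_j$ removed and $\lambda_i$ replaced by $\lambda_i-e_b$. This change lowers $\frac12\sum_{S_i}C_j$ by exactly $\ell$. So the largest eigenvalue for the new $S_i$ is at most $E_{S_i}-\ell$.

Now $\varepsilon_{S_i}^{\ell}\prod_l\varepsilon_{S_l}^{-E_{S_l}}\varphi'$ is holomorphic at $\varepsilon=0$. Its value there is the corresponding coefficient of $\bigotimes_l\varphi^{\lambda_l}$, which is zero by the first part. By (F), $\varphi'=0$, a contradiction. ∎

### 3.2 Proof of Theorem 1.2

Let $X=\ker D$. For a solution $\varphi$ of (3.1) put
$$\chi[\varphi](z)=\big\langle\Theta(z,q)\cdot\varphi(z,t),\,F\big\rangle ,$$
where the dot contracts $V$ with $V^*$ at each $z_j$. These contractions are morphisms of $\mathfrak{gl}_r$-modules. So Lemmas 2.2 and 2.3, with (G1), show that $D$ annihilates $\chi[\varphi]$ in each variable. That is, $\chi[\varphi]\in X^{\otimes k}$.

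Consider the variables of a column of $\lambda_i$ of height $a$. By Proposition 3.2, $\chi[\varphi_0]$ is antisymmetric in them, and in each of them it lies in the $a$-dimensional step of $Y_i$. These two conditions determine a line. Therefore
$$\chi[\varphi_0]=c_F\,v(Y) \tag{3.2}$$
for a scalar $c_F$, where $\mathcal H_\lambda$ is embedded in $V^{\otimes k}\cong X^{\otimes k}$ by columns.

Let $\pi$ be a partition of $\{1,\dots,k\}$ into sets $J$ of size $r$. Let $g_\pi$ be the functional on $V^{\otimes k}$ that takes the determinant in each $J$. By the first fundamental theorem of invariant theory, the $g_\pi$ span the invariant functionals on $\mathcal H_\lambda$.

Let $\varphi_\pi$ be the symmetrization of $\varphi_0$ over all $J\in\pi$, and put $T(w)=\prod(w-t_i)^{|\lambda_i|}$. Since $\Lambda^rV^*$ is one-dimensional, Lemma 3.1 shows that $\varphi_\pi$ has leading term
$$\prod_J\Delta(\eta_J)T(w_J)\prod_{J<J'}(w_J-w_{J'})^{-r}\;G_\pi(t),$$
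where $G_\pi$ is an $\mathcal H_\lambda^{SL_r}$-valued solution of the dual system in $t$ alone.

We compute the leading term of $\chi[\varphi_\pi]$ in two ways, from (2.1) and from (3.2). The Wronskian of $X$ is proportional to $T(w)\prod_j(w-q_j)$, so the factors depending on $w$ cancel. After a choice of sign for each $G_\pi$ we obtain
$$\big\langle G_\pi(t),\langle\Theta(q),F\rangle\big\rangle=c_F'\;g_\pi(v(Y)), \tag{3.3}$$
where $c_F'$ is a nonzero multiple of $c_F$ that does not depend on $\pi$. The $G_\pi$ do not depend on $d$, $q$ or $F$.

It remains to see that the $G_\pi$ span the invariant solutions. Take $t$ real and $d$ very large. The evaluations at $z_1,\dots,z_k$ are then independent on $W_{(k+d)/r}$, so $\Theta(z,q)\cdot\varphi_0\ne0$ for some real $q$. By (G2), some eigenvector $F$ has $c_F\neq0$.

For such $d$ the vanishing conditions that define $Y$ are independent linear conditions on a basis of $X$. We can therefore deform $X$, moving $q$, so that $Y$ fills an open set. Eigenspaces are one-dimensional by (G2), so $F$ can be chosen continuously, and $c_F$ stays nonzero.

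By (3.3), any linear relation among the $G_\pi$ now holds among the $g_\pi$ on $\mathcal H_\lambda$. Comparing dimensions, $G_\pi\mapsto g_\pi$ is an isomorphism from the space of all invariant solutions of the dual system onto the invariant functionals. Define $\mathcal K(v)$ by $\langle G_\pi,\mathcal K(v)\rangle=g_\pi(v)$. Then (3.3), which holds for every $d$, is the assertion. ∎

## 4 Equations with general monodromy

A *Bethe point* is a point of $\mathcal O$ at which $\lambda$ is integral and strictly decreasing from block to block, and all solutions of $D$ are rational. By (G2), Bethe points correspond to invariant eigenvectors $F_D\in V^{\otimes d}\otimes\mathcal H_\lambda$. We shall show that it is enough to check Theorem 1.1 at these points.

### 4.1 The module of eigenfunctions

Let $\mathbb F=\mathbb C(u,t,q,\lambda)$. Let $N$ be the space of linear differential expressions in an unknown $F(u)\in V^{\otimes d}$, with coefficients in $\mathbb F$, modulo the equations of $\mathfrak{sl}_r$-invariance. Formula (1.3) defines a nonzero element $\Psi\in N$.

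Let $\mathbb F[D]$ be the polynomial ring in the coefficients of $D$. It acts on $N$: a coefficient acts by substituting for $F$ its image under the corresponding Gaudin Hamiltonian.

**Lemma 4.1.** *The $\mathbb F[D]$-module $N$ is finitely generated, and the support of each nonzero element has dimension at least $g$.*

**Proof.** A covector at $u\in\mathcal B$ that annihilates the $\mathfrak{sl}_r$-orbit is a tuple $(B_i)$ with $\sum B_i=0$, where $B_i$ lies in the nilradical of the stabilizer of the flag $u_i$. By (A), these tuples form a space of dimension $g$. Filter $N$ by order. Then $\operatorname{gr}N$ is free of rank $r^d$ over the polynomial functions on this space. The symbols of the $S_k(z)$ are the coefficients of the characteristic polynomial of $B(z)=\sum B_i/(z-t_i)$.

We claim that for general $u$ these symbols vanish simultaneously only at $B=0$. We follow Laumon and Ginzburg [La, Gi]. Suppose that the pairs $(u,B)$ with $B(z)$ nilpotent and nonzero dominate $\mathcal B$. The kernels of the powers of $B(z)$ define a flag $K(z)$ of subbundles over $\mathbb P^1$, and $B(z)$ lies in the nilradical of its stabilizer $\mathfrak p(z)$. Pass to a smooth stratum that submerges onto an open set of $\mathcal B$, on which $K$ varies holomorphically and the relative positions of $K(t_i)$ and $u_i$ are constant.

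Every tangent vector $\delta u$ then comes with a variation $\delta K$, which is a regular section of $\mathfrak{gl}_r/\mathfrak p(z)$. Because the relative positions are constant, there are $X_i\in\mathfrak{gl}_r$ inducing both $\delta u_i$ and $\delta K(t_i)$. The value of the covector on $\delta u$ is
$$\sum_i\operatorname{tr}(B_iX_i)=\sum_i\operatorname{Res}_{t_i}\operatorname{tr}(B\,\delta K)\,dz=0 .$$
Hence $B=0$, which proves the claim.

It follows that $\operatorname{gr}N$ is finite over the algebra generated by the symbols, so $N$ is finitely generated. It also follows that some $g$ Hamiltonians have symbols that are algebraically independent over $\mathbb F$. As $\operatorname{gr}N$ is torsion free, no nonzero polynomial in these Hamiltonians kills a nonzero element of $N$. ∎

**Lemma 4.2.** *Let $n=\sum h_jn_j$, where the $h_j$ are regular functions on $\mathbb A$ and the $n_j\in N$ have polynomial coefficients. If $\sum h_j(D)\,n_j(F_D)=0$ at every Bethe point, then $n=0$.*

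**Proof.** By (G2), $n$ kills all of $(V^{\otimes d}\otimes\mathcal H_\lambda)^{SL_r}$ for real $t,q$. So it suffices to show that, for a Zariski dense set of $\lambda$, this space realizes all jets of a given order of local invariant functions at a general point $u_0$.

Condition (A) says that the spectral type is a Schur root of a star-shaped quiver. By [Sc, Theorem 6.1] and [Ki], $u_0$ is then stable for the anticanonical polarization of $\mathcal B$, and hence for an open cone of polarizations. Its stabilizer in $PGL_r$ is trivial, so the quotient map is a principal bundle near $u_0$. The representation $V^{\otimes d}$ descends to the quotient, because $r\mid d$. Thus the jets of the given order are realized for some sufficiently ample $\lambda$. We may then multiply by invariants that do not vanish at $u_0$, and their weights are Zariski dense. ∎

By Lemma 4.2 the ideal of $\mathcal O$ annihilates $N$. By Lemmas 2.1 and 4.1, the fibre of $\mathcal O$ over the generic $(t,q,\lambda)$ has dimension $g$, and $S_d$ permutes its components transitively. The element $\Psi$ is $S_d$-invariant up to sign, so its support contains all these components.

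Fix one of the corresponding components $\mathcal O^\circ$ of $\mathcal O$, and let $\mathbb L=\mathbb C(\mathcal O^\circ)(u)$. Then
$$N_{\mathbb L}=N\otimes_{\mathbb F[D]}\mathbb L$$
is finite-dimensional over $\mathbb L$, and $\Psi\neq0$ in $N_{\mathbb L}$.

### 4.2 Isomonodromic deformations

Call a tangent vector to $\mathcal O^\circ$ with $\delta\lambda=0$ *isomonodromic* if $\delta D+DR$ is a left multiple of $D$ for some differential operator $R$ in $z$ of order less than $r$. The coefficients of $R$ must be rational, with poles of order at most $r^2$ at $t,q,\infty$ and no others.

For very general $\lambda$, the velocity of a family with constant monodromy is isomonodromic. Indeed, take a basis $f$ of solutions with constant monodromy matrices, and solve $\delta f=Rf$ by Cramer's rule.

The condition is linear. So on a Zariski open set the isomonodromic vectors are spanned by rational vector fields $\xi$, with $R$ rational on $\mathcal O^\circ$. Put $\widehat H_\xi=\sum_i\xi(t_i)\widehat H_i$.

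**Proposition 4.3.** *Let $P$ be a differential operator in $u$ with coefficients in $\mathbb L$. If $P\Psi=0$ in $N_{\mathbb L}$, then $P'\Psi=0$, where $P'=\xi(P)+P\widehat H_\xi$.*

**Proof.** Choose a proper closed subset $Z\subset\mathcal O^\circ$ outside which the following hold:

- $\mathcal O$ is smooth, and $\xi$, $R$, $P$ are regular for general $u$;
- $P(D)$ annihilates $\langle\Theta,F\rangle$ for every invariant eigenfunction $F$ with eigenvalue $D$;
- the eigenvalues of adjacent blocks do not differ by an integer between $0$ and $r^2+r$.

Let $D(s)$ be the integral curve of $\xi$ through a Bethe point outside $Z$. The operator $\partial_s-R$ preserves the kernels of the $D(s)$ and commutes with analytic continuation in $z$. So the monodromy stays trivial, and all $D(s)$ are Bethe points.

The operator $\partial_s-R$ lowers the order of vanishing at $t_i(s)$ by at most $r^2+r$. By the third condition, it preserves the steps of $Y_i$ that separate the blocks. Hence $v(Y)$ is projectively constant in a horizontal basis. By Theorem 1.2,
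$$\langle\Theta,F_{D(s)}\rangle=c(s)\,\Psi_0(t(s))$$
for one fixed solution $\Psi_0$ of (1.2).

If the left side vanishes at $s=0$, then $P'$ annihilates it trivially. Otherwise $c(s)\ne0$ for small $s$, by continuity of the eigenline. Then $P(D(s))\Psi_0(t(s))=0$, and differentiating gives $P'\Psi_0=0$.

Thus $P'(D)\langle\Theta,F_D\rangle=0$ at all Bethe points of $\mathcal O^\circ\setminus Z$. Clear the denominators of $P'$. Then multiply by a function that vanishes on $Z$ and on the other components of $\mathcal O$, but not on $\mathcal O^\circ$. Lemma 4.2 gives $P'\Psi=0$. ∎

**Proof of Theorem 1.1.** Let $M\subset N_{\mathbb L}$ be the span of the $u$-derivatives of $\Psi$. Choose a basis $\Psi=P_1\Psi,P_2\Psi,\dots,P_\rho\Psi$. Over a Zariski open subset of $\mathcal O^\circ\times\mathcal B$, the spaces $M\subset N_{\mathbb L}$ define vector bundles with a flat connection in $u$. Invariant eigenfunctions are the horizontal functionals on the larger bundle. So $\mathcal W(D)$ is the space of horizontal functionals on $M$, evaluated at $\Psi$. This proves part 1.

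By Proposition 4.3, the formula
$$\nabla_\xi(P\Psi)=(\xi(P)+P\widehat H_\xi)\Psi$$
defines a connection on $M$ in the isomonodromic directions, commuting with $\partial_u$. Pull it back to a family $D(s)$. Its curvature commutes with functions and with $\partial_u$. It kills the generator $\Psi$, because (1.2) is compatible. So the curvature vanishes.

In the chosen basis, this connection is the required Pfaffian system. A family $\Psi(s)\in\mathcal W(D(s))$ satisfies (1.2) exactly when the vector $(P_j\Psi(s))_j$ solves that system. This proves part 2.

Finally, let $P$ have coefficients in $\mathbb C(u,t,\lambda)$, and suppose that $P\Psi=0$ in $N_{\mathbb L}$. By symmetry, $P\Psi$ vanishes at the generic point of every component of dimension $g$. By Lemma 4.1, $P\Psi=0$ in $N$, so $P$ kills all invariant functions. Thus, for general $(u,t,\lambda)$, no linear condition other than invariance holds on the jets of a given order of all the $\mathcal W(D)$. This proves part 3. ∎

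## 5 A case study: the sixth Calogero–Painlevé system

Put $a(x)=x(x-1)(x-t)$. In algebraic coordinates, the sixth Calogero–Painlevé Hamiltonian is [BCR, §3.1]
$$\begin{aligned}t(t-1)H={}&\sum_{j=1}^n\Big[a(x_j)\Big(y_j^2-\Big(\frac{\theta_0}{x_j}+\frac{\theta_1}{x_j-1}+\frac{\theta_t}{x_j-t}\Big)y_j\Big)+cx_j\Big]\\&+\gamma\sum_{j<l}\Big[\frac{a(x_j)+a(x_l)}{(x_j-x_l)^2}-x_j-x_l\Big].\end{aligned}$$
Let $\widehat H$ be the operator obtained by putting $y_j=-\partial_j$, with derivatives to the right. We parametrize the five constants by $k_1,k_2,k_3,b,\nu$ as follows.

| | $\theta_0$ | $\theta_1$ | $\theta_t$ | $c$ | $\gamma$ |
|---|---|---|---|---|---|
| $H$ | $k_2-b$ | $k_1-b$ | $b-k_1-k_2-k_3$ | $k_3b$ | $-\nu^2$ |
| $\widehat H$ | $k_2-b+1$ | $k_1-b+1$ | $b-k_1-k_2-k_3-2n+1$ | $(k_3+n-1)(b+n-1)$ | $-\nu(\nu+1)$ |

**Theorem 5.1.** *Let $n\ge2$ and let the parameters be very general. A general trajectory of $H$ determines an integrable linear system of finite positive rank in $(x_1,\dots,x_n,t)$, with coefficients algebraic in these variables and in the classical positions and momenta. The first component of each nonzero solution is a nonzero solution of*
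$$\partial_t\psi=\widehat H\psi .$$
*Finite sums of these solutions approximate every local solution to any order at a general point.*

**Proof.** Take $r=2n$ and $m=4$, with blocks $(n,n)$ at $t_1,t_2,t_3$ and $(1,n-1,n)$ at $t_4$. For $i\le 3$, let $k_i$ be the difference of the two eigenvalues at $t_i$. Let $n\nu$ and $k_4$ be the two successive differences at $t_4$, and put $2b=k_1+k_2+k_3-k_4-\nu$.

On invariants the sums $\sum_{j\ne i}\Omega_{ij}$ are scalars. So, up to a scalar factor, (1.2) reduces to one equation with $(t_1,\dots,t_4)=(0,1,t,\infty)$ and Hamiltonian $\Omega_{31}/t+\Omega_{32}/(t-1)$. We drop additive terms that depend on $t$ alone.

Move the fourth $n$-plane to $\mathbb C^n\oplus0$, and let $v$ span the line in it. Write the other three planes as graphs of matrices $Z_i$. Invariant functions then have the form
$$\det(Z_2-Z_1)^b\,h(X,v),\qquad X=(Z_3-Z_1)(Z_2-Z_1)^{-1},$$
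where $h(AXA^{-1},Av)=(\det A)^\nu h(X,v)$. A matrix that commutes with $X$ and fixes the line of a cyclic vector is scalar. So (A) holds, and $g=n$.

We restrict $h$ to $X=\operatorname{diag}(x_j)$ and $v=(1,\dots,1)$. There, equivariance gives for $j\neq l$
$$\frac{\partial^2}{\partial X_{jl}\partial X_{lj}}=T_{jl}:=\frac{\partial_j-\partial_l}{x_j-x_l}-\frac{\nu(\nu+1)}{(x_j-x_l)^2}.$$

Let $\mathsf d_i$ be the matrix with entries $(\mathsf d_i)_{jl}=\partial/\partial(Z_i)_{lj}$, and let $Z=Z_3-Z_1$. With derivatives placed to the right,
$$\Omega_{31}=-\operatorname{tr}(Z\mathsf d_1Z\mathsf d_3)+\operatorname{tr}Z(k_3\mathsf d_1-k_1\mathsf d_3).$$
At $Z_1=0$, $Z_2=1$, the chain rule turns this into
$$\begin{aligned}\Omega_{31}={}&\sum_j\Big[-x_j^2(x_j-1)\partial_j^2+\big((b-1)x_j^2+k_3x_j(x_j-1)-k_1x_j\big)\partial_j-k_3bx_j\Big]\\&-\sum_{j\ne l}x_jx_l\big(\partial_j+(x_l-1)T_{jl}\big).\end{aligned}$$
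The operator $\Omega_{32}$ is obtained by the substitution $x\mapsto1-x$, $k_1\mapsto k_2$. Collecting terms, $(t-1)\Omega_{31}+t\Omega_{32}$ equals
$$\begin{aligned}&\sum_j\Big[a(x_j)\Big(\partial_j^2+\Big(\frac{\theta_0}{x_j}+\frac{\theta_1}{x_j-1}+\frac{\theta_t}{x_j-t}+\sum_{l\ne j}\frac2{x_j-x_l}\Big)\partial_j\Big)+k_3bx_j\Big]\\&\qquad+\gamma\sum_{j<l}\Big[\frac{a(x_j)+a(x_l)}{(x_j-x_l)^2}-x_j-x_l\Big],\end{aligned}$$
with the constants of the second row of the table.

Passing to $\psi=\Delta(x)h$ removes the terms $2/(x_j-x_l)$. It also replaces $k_3b$ by
$$k_3b-(n-1)(n-2+\theta_0+\theta_1+\theta_t)=(k_3+n-1)(b+n-1).$$
So (1.2) becomes $\partial_t\psi=\widehat H\psi$.

The Schlesinger Hamiltonian is the part of this operator of degree two in the derivatives and the parameters together. That part is $H$. The theorem now follows from Theorem 1.1. ∎
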